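\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Lip}{\mathscr{L}}
\newcommand{\av}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\begin{document}
\title[The Yamabe invariant of monopole metrics]{The sharp lower bound for the
\\[2pt] Yamabe invariant of monopole metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every LeBrun self-dual conformal class on $n \# \CP^2$,
$n \geq 3$, has Yamabe invariant greater than that of the football
$S^4/\ZZ_n$, and that this value is approached exactly when all of the
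monopole points collide. Together with the known case $n=2$, this proves a
conjecture of Viaclovsky, and makes his compactness theorem for Yamabe
minimizers unconditional. The estimate extends to LeBrun orbifolds, and shows
that the compactified negative mass ALE metrics have no Yamabe minimizer.
We also determine the Yamabe invariant of every LeBrun class up to a factor
which is independent of $n$, and show that constant scalar curvature metrics
of small energy are circle invariant.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Self-dual metrics on $\CP^2 \# \CP^2$ were first constructed by Poon
\cite{Poon}. In 1991, LeBrun \cite{LeBrunJDG} wrote down a self-dual conformal
class on $n \# \CP^2$ for every configuration of $n$ distinct points in
hyperbolic space $\H^3$. These classes admit a circle action and have positive
Yamabe invariant. In \cite{V}, Viaclovsky studied the degeneration of their
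Yamabe minimizers as the monopole points collide or move apart. The convergence
theory of Tian-Viaclovsky \cite{TV} applies to such a sequence provided that
the Yamabe invariants stay away from zero. Whether they always do so was left open.

\subsection{Limits of LeBrun metrics}
Let $Y(M,[g])$ be the infimum over $[g]$ of the Yamabe functional
\begin{align*}
\mathcal{Y}(g) = Vol(g)^{-1/2} \int_M R_g \, dV_g,
\end{align*}
and write $Y_{orb}$ for the same quantity on an orbifold. The round
football $S^4/\ZZ_n$ has $Y_{orb} = 8\pi\sqrt{6/n}$.

By \cite[Theorem 1.2]{V}, a LeBrun class on $n \# \CP^2$ satisfies
$Y \leq 12\pi\sqrt{2}$, and if the monopole points lie in a fixed compact set
$\mathcal{K} \subset \H^3$, then $Y \geq \delta(n,\mathcal{K}) > 0$, with a
constant that is not explicit. The Gauss-Bonnet and signature formulas give
$Y^2 \geq 96\pi^2(4-n)$ \cite[Proposition 6.1]{V}; see \cite{HanV} for the
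analogous estimate on scalar-flat K\"ahler ALE surfaces. This is sharp for
$n=2$, gives $Y \geq 4\pi\sqrt{6}$ for $n=3$, and says nothing for $n \geq 4$.
Viaclovsky conjectured that for every $n \geq 2$ the set $\mathcal{K}$ is
unnecessary, and that the optimal constant is the Yamabe invariant of
$S^4/\ZZ_n$ \cite[Sections 1 and 8]{V}. The case $n=2$ is
\cite[Theorem 1.1]{V}. Our main result settles all remaining cases.

\begin{theorem}
\label{main}
Let $n \geq 3$. Every LeBrun conformal class $[g]$ on $M = n \# \CP^2$ satisfies
\begin{align}
\label{mainest}
Y(M,[g]) > Y_{orb}(S^4/\ZZ_n,[g_S]) = \frac{8\pi\sqrt{6}}{\sqrt{n}}.
\end{align}
The constant is sharp. Along a sequence of LeBrun classes on $M$, the Yamabe
invariants tend to $8\pi\sqrt{6/n}$ if and only if the hyperbolic diameter of
the set of monopole points tends to zero.
\end{theorem}

This removes the hypothesis from the compactness part of \cite[Theorem 1.2]{V}.
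It also identifies the limit when all of the points collide, which was asked
for in \cite[Section 8]{V}.

\begin{theorem}
\label{conv}
Fix $n \geq 3$, and let $g_i$ be unit volume Yamabe minimizers in an arbitrary
sequence of LeBrun conformal classes on $n \# \CP^2$. Then a subsequence
converges in the Cheeger-Gromov sense, either to a constant scalar curvature
metric on a LeBrun orbifold, or to a round football $S^4/\ZZ_m$ with
$2 \leq m \leq n$. If the diameter of the set of monopole points tends to zero,
then the whole sequence converges to the round football $S^4/\ZZ_n$.
\end{theorem}

\subsection{The orbifold Yamabe problem}
If the monopole points are given multiplicities, LeBrun's construction produces
an orbifold. We will deduce Theorem \ref{main} from the following quantitative
estimate, in which $d$ denotes hyperbolic distance.

\begin{theorem}
\label{orb}
Let $(M,[g])$ be the compact LeBrun orbifold with distinct monopole points
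$p_1, \dots, p_k$ of multiplicities $m_1, \dots, m_k$, and assume that
$N = m_1 + \dots + m_k \geq 3$. Then
\begin{align}
\label{orbest}
Y_{orb}(M,[g])^2 \geq \frac{384\pi^2}{N}
\Big( 1 + \frac{1}{9N^2} \sum_{i<j} m_i m_j \big(1 - e^{-d(p_i,p_j)}\big) \Big).
\end{align}
One has $Y_{orb}(M,[g]) = 8\pi\sqrt{6/N}$ if and only if $k=1$. In all cases,
every metric $\tilde{g} \in [g]$ satisfies $\mathcal{Y}(\tilde{g}) > 8\pi\sqrt{6/N}$.
\end{theorem}

For $k=1$, this orbifold is the conformal compactification of LeBrun's
scalar-flat ALE metric on $\mathcal{O}(-N)$, which has negative mass
\cite{LeBrunneg}, \cite[Section 5]{LeBrunJDG}. So we have the following.

\begin{corollary}
\label{negmass}
For $n \geq 3$, the compactified LeBrun negative mass metric on
$\mathcal{O}(-n)$ has orbifold Yamabe invariant $8\pi\sqrt{6/n}$, and its
conformal class contains no Yamabe minimizer.
\end{corollary}

Previously, solutions had been excluded only under the assumption of
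${\rm{SU}}(2)$-symmetry; see \cite[Theorem 1.4]{V} and \cite{JuV}.
Corollary \ref{negmass} implies that these ALE spaces have the same best
Sobolev constant as their tangent cones at infinity. The corresponding fact is
known for manifolds with nonnegative Ricci curvature \cite{BK}, but here the
Ricci curvature takes both signs. We do not rule out non-minimizing metrics of
constant scalar curvature.

\subsection{Estimates independent of the number of points}
The worst case in Theorem \ref{main} is a single cluster. In general, the size
of the Yamabe invariant is governed by the density
\begin{align}
\label{nudef}
\nu = \sup_{x \in \H^3} \sum_{i=1}^k m_i e^{-2 d(x,p_i)},
\qquad 1 \leq \nu \leq N.
\end{align}

\begin{theorem}
\label{density}
Every compact LeBrun orbifold with $N \geq 1$ satisfies
\begin{align}
\frac{12\sqrt{\pi}}{\sqrt{\nu}} \leq Y_{orb}(M,[g])
\leq \frac{12\pi\sqrt{6}}{\sqrt{\nu+2}}.
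\end{align}
\end{theorem}

Thus for a sequence of LeBrun classes, with $n$ allowed to vary, the Yamabe
invariants tend to zero if and only if $\nu \rightarrow \infty$. When the
invariant is small, the Yamabe problem reduces to an equation on $\H^3$.

\begin{theorem}
\label{sym}
Let $\tilde{g}$ be a constant scalar curvature metric in the conformal class of
a compact LeBrun orbifold. If $\mathcal{Y}(\tilde{g})^2 < 32\sqrt{3}\,\pi^2$,
then $\tilde{g}$ is invariant under the circle action.
\end{theorem}

This applies to all Yamabe minimizers if $\nu \geq 14$, and also if $n \geq 7$
and the monopole points are sufficiently close together.

\subsection{The method}
For circle invariant test functions, \eqref{mainest} follows from a
Hardy-Sobolev inequality on $\H^3$. The difficulty is to treat all other
functions without any loss in the constant. We apply an inequality on each
circle fiber, which leaves a variational problem on $\H^3$. We then replace its
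integrand by a larger one which is convex in the monopole potential and
increases under symmetrization. For radial functions of the given energy,
the larger integrand turns out to agree with that of the invariant problem.

Combining a one-dimensional inequality with an inequality in the remaining
variables is a technique used by Dolbeault-Esteban-Loss \cite{DEL} to prove
symmetry of extremals on cylinders. The proof of our inequality on the circle
adapts the method of Sz.-Nagy \cite{Nagy}. The upper bound in Theorem
\ref{density} uses the test function of \cite[Theorems 3.2 and 4.3]{V}, centered
at an arbitrary point.

\section{Monopole metrics}
\label{monopole}

\subsection{The hyperbolic ansatz}
We recall the construction from \cite{LeBrunJDG} and \cite[Section 2]{V}.
Let $h$ be the metric of curvature $-1$ on $\H^3$, let
$P = \{p_1, \dots, p_k\}$, and put $\rho_i = d(p_i, \cdot)$. Define
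\begin{align}
\label{Vdef}
\Gamma(\rho) = \frac{1}{e^{2\rho}-1}, \qquad
V = 1 + \sum_{i=1}^k m_i \Gamma(\rho_i).
\end{align}
The function $V$ is harmonic on $\H^3 \setminus P$. There is a principal circle
bundle $X_0$ over $\H^3 \setminus P$, with fiber coordinate
$\theta \in \RR/2\pi\ZZ$, and a real connection form $\omega$ with
$d\omega = *dV$. The conformal class of
\begin{align}
g_0 = V h + V^{-1} \omega^2
\end{align}
extends to a compact orbifold $M$, which is the union of $X_0$, a point over
each $p_i$, and a $2$-sphere over $\partial \H^3$. The orbifold group over $p_i$
is $\ZZ_{m_i}$. If every $m_i$ equals $1$, then $M = k \# \CP^2$. The circle
action extends to $M$, and we fix a smooth invariant metric
$\hat{g} = \phi^2 g_0$ on $M$. The scalar curvature of $g_0$ is
$-6/V$; see \cite{LNN} or \cite[Section 3.1]{V}. We write $Y$ for
$Y_{orb}(M,[\hat{g}])$.

\subsection{The Yamabe functional}
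Let $\Lip$ be the space of Lipschitz functions with compact support in $X_0$.
Let $\av{\cdot}$ denote the average over a fiber, and let $Du$ be the horizontal
part of $du$, with norm measured by $h$. For $u \in \Lip$, put
\begin{align}
E(u) = \int_{\H^3} \av{ |Du|^2 + V^2 u_\theta^2 - u^2 }, \qquad
I(u) = \int_{\H^3} V \av{u^4}.
\end{align}
Integrals over $\H^3$ are always taken with respect to $dV_h$. Since
$dV_{g_0} = V dV_h \, d\theta$ and $|du|_{g_0}^2 = V^{-1}|Du|^2 + V u_\theta^2$,
we have
\begin{align*}
\int_{X_0} ( 6|du|^2 + R_{g_0} u^2 ) \, dV_{g_0} = 12\pi E(u), \qquad
\int_{X_0} u^4 \, dV_{g_0} = 2\pi I(u).
\end{align*}
The set $M \setminus X_0$ has codimension two. So there are invariant cutoff
functions $\chi_j \in \Lip$ with $0 \leq \chi_j \leq 1$, $\chi_j \rightarrow 1$
pointwise on $X_0$, and $\int_M |d\chi_j|^2 dV_{\hat{g}} \rightarrow 0$. If
$v \not\equiv 0$ is Lipschitz on $M$, then $\chi_j v \rightarrow v$ in $W^{1,2}$
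and in $L^4$. By conformal covariance, the functions $u_j = \chi_j \phi v$ satisfy
\begin{align}
\label{approx}
6\sqrt{2\pi} \, \frac{E(u_j)}{I(u_j)^{1/2}} \longrightarrow
\frac{ \int_M ( 6|dv|^2 + R_{\hat{g}} v^2 ) \, dV_{\hat{g}} }
{ \big( \int_M v^4 \, dV_{\hat{g}} \big)^{1/2} },
\end{align}
and $I(u_j)$ has a finite positive limit. Consequently,
\begin{align}
\label{Yformula}
Y = 6\sqrt{2\pi} \inf_{0 \neq u \in \Lip} \frac{E(u)}{I(u)^{1/2}}.
\end{align}

To $u \in \Lip$ we associate the function $w = \av{u^2}^{1/2}$, which is
Lipschitz with compact support in $\H^3 \setminus P$, and the quantities
\begin{align}
Q(w) = \int_{\H^3} ( |\nabla w|^2 - w^2 ), \qquad
T(u) = \int_{\H^3} V^2 \av{u_\theta^2}.
\end{align}

\begin{lemma}
\label{kato}
For every $u \in \Lip$, we have $E(u) \geq Q(w) + T(u)$.
\end{lemma}
\begin{proof}
In a local trivialization, $\omega = d\theta + A$ and $Du = d_x u - u_\theta A$.
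Since $\av{u u_\theta} = 0$, we have $w \, dw = \av{u Du}$. The Cauchy-Schwarz
inequality gives $|\nabla w|^2 \leq \av{|Du|^2}$ almost everywhere.
\end{proof}

\section{Inequalities on the fiber and on the base}
\label{ineq}

\subsection{The circle}
\begin{lemma}
\label{circle}
Let $u$ be a Lipschitz function on $\RR/2\pi\ZZ$, and let $w = \av{u^2}^{1/2}$.
For every $\mu > 0$,
\begin{align}
\label{circleest}
\av{u^4} \leq \mu \av{u_\theta^2} + \max \Big\{ w^4, \frac{4 w^6}{\mu} \Big\}.
\end{align}
\end{lemma}
\begin{proof}
Replacing $u$ by $|u|$, and rescaling $u$ and $\mu$, we may assume that
$u \geq 0$ and $w = 1$. The case $\mu \geq 4$ follows from the case $\mu = 4$,
so assume that $\mu \leq 4$.

Write the range of $u^2$ as $[s(1-x), s(1+x)]$, where $s > 0$ and
$0 \leq x \leq 1$, and put $y = x^2$. The function $\Psi = s^2 y - (u^2 - s)^2$
is nonnegative, and
\begin{align}
\label{avPsi}
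\av{\Psi} = 2s - (1-y)s^2 - \av{u^4}.
\end{align}
The function $u$ crosses its range at least twice. Substituting
$u^2 = s(1 + x\tau)$, we obtain
\begin{align*}
\int_0^{2\pi} |u_\theta| \sqrt{\Psi} \, d\theta
\geq s^{3/2} y \int_{-1}^1 \frac{\sqrt{1-\tau^2}}{\sqrt{1 + x\tau}} \, d\tau
\geq \frac{\pi}{2} s^{3/2} y \Big( 1 + \frac{3y}{32} \Big),
\end{align*}
because the even part of $(1+z)^{-1/2}$ is at least $1 + 3z^2/8$ for $|z|<1$.
Averaging the inequality
$\mu u_\theta^2 + \Psi \geq 2\sqrt{\mu} \, |u_\theta| \sqrt{\Psi}$
and using \eqref{avPsi} now gives
\begin{align*}
\av{u^4} - \mu \av{u_\theta^2} \leq 2s - (1-y)s^2
- \frac{\sqrt{\mu}}{2} s^{3/2} y \Big( 1 + \frac{3y}{32} \Big).
\end{align*}
Write $s = 4r^2/\mu$ with $r > 0$. Since $4/\mu \geq 1$, the right hand side is
at most $(4/\mu)(1 - q(r,y))$, where
\begin{align*}
q(r,y) = (r^2-1)^2 - r^3(r-1) y + \frac{3}{32} r^3 y^2.
\end{align*}
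It remains to check that $q \geq 0$ for $0 \leq y \leq 1$. This is clear for
$r \leq 1$. For $1 \leq r \leq 19/16$, minimizing over all real $y$ gives
\begin{align*}
q(r,y) \geq (r-1)^2 \Big( (r+1)^2 - \frac{8}{3} r^3 \Big) \geq 0,
\end{align*}
since $(r+1)^2/r^3$ is decreasing and equals $19600/6859 > 8/3$ at $r = 19/16$.
For $r \geq 19/16$, $q$ is nonincreasing in $y \in [0,1]$, so
\begin{align*}
q(r,y) \geq q(r,1) = 1 - 2r^2 + \frac{35}{32} r^3.
\end{align*}
The minimum of this cubic over $r > 0$ is taken at $r = 128/105$, and equals
$1 - 32768/33075 > 0$.
\end{proof}

Apply Lemma \ref{circle} on each fiber with $\mu = \lambda V$, where
$\lambda > 0$ is a constant. Multiplying by $V$ and integrating, we obtain
\begin{align}
\label{reduction}
I(u) \leq \lambda T(u) + \int_{\H^3} \max \Big\{ V w^4, \frac{4 w^6}{\lambda} \Big\}
\qquad \mbox{for all } u \in \Lip.
\end{align}

\subsection{Hyperbolic space}
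Fix $p \in \H^3$, and let $\rho = d(p,\cdot)$. For a nonnegative Lipschitz
function $w$ with compact support, let $w^*$ be its symmetric decreasing
rearrangement about $p$. This has the same $L^q$-norms as $w$, and
$\int |\nabla w^*|^2 \leq \int |\nabla w|^2$ by the P\'olya-Szeg\H{o} inequality
on $\H^3$ \cite{Baernstein}. Hence $Q(w^*) \leq Q(w)$.

We will use two cases of the inequality of Bliss \cite{Bliss}: if $f(0) = 0$
and $f' \in L^2(0,\infty)$, then
\begin{align}
\label{bliss}
\int_0^\infty \frac{f^4}{\rho^3} \, d\rho \leq \frac{3}{2} \Vert f' \Vert_{L^2}^4,
\qquad
\int_0^\infty \frac{f^6}{\rho^4} \, d\rho \leq \frac{256}{27\pi^2} \Vert f' \Vert_{L^2}^6.
\end{align}
These are the sharp Sobolev inequalities for radial functions on $\RR^4$ and
$\RR^3$. Equality holds in the first for $f = \rho/(1+\rho)$.

\begin{lemma}
\label{hyp}
With $w$ as above, $Q(w) > 0$ unless $w \equiv 0$, and
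\begin{align}
\label{pointwise}
(w^*)^2 &\leq \frac{Q(w)}{4\pi \sinh\rho}, \\
\label{HS}
\int_{\H^3} w^4 \leq \int_{\H^3} (w^*)^4 \coth\rho &\leq \frac{3}{8\pi} Q(w)^2, \\
\label{L6}
\int_{\H^3} w^6 &\leq \frac{16}{27\pi^4} Q(w)^3.
\end{align}
\end{lemma}
\begin{proof}
Let $f = w^* \sinh\rho$. An integration by parts shows that
\begin{align}
\label{radial}
Q(w^*) = 4\pi \int_0^\infty (f')^2 \, d\rho.
\end{align}
This gives the positivity. It also gives $4\pi f^2 \leq \rho \, Q(w)$ by the
Cauchy-Schwarz inequality, and \eqref{pointwise} follows since
$\rho \leq \sinh\rho$. The integrals in \eqref{HS} and \eqref{L6} are
\begin{align*}
\int_{\H^3} (w^*)^4 \coth\rho = 4\pi \int_0^\infty \frac{\cosh\rho}{\sinh^3\rho} f^4 \, d\rho,
\qquad
\int_{\H^3} w^6 = 4\pi \int_0^\infty \frac{f^6}{\sinh^4\rho} \, d\rho.
\end{align*}
We have $\rho^3 \cosh\rho \leq \sinh^3\rho$, because the derivative of
$\sinh\rho \, (\cosh\rho)^{-1/3}$ is
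$\frac{2}{3} (\cosh\rho)^{2/3} + \frac{1}{3} (\cosh\rho)^{-4/3} \geq 1$.
Both estimates therefore follow from \eqref{bliss}.
\end{proof}

The estimate \eqref{L6} is due to Benguria-Frank-Loss \cite{BFL}.

\subsection{A convex majorant}
Symmetrization cannot be applied directly to the integrand in
\eqref{reduction}, since its derivative with respect to $V$ is not monotone in
$w$. We therefore enlarge it. For a constant $\beta > 0$, and $v, t \geq 0$, define
\begin{align}
F(v,t) = \frac{2t^6}{3\beta} + \int_0^v \min\{ t^4, \beta^2 s^2 \} \, ds.
\end{align}

\begin{lemma}
\label{majorant}
The function $F$ has the following properties.
\begin{enumerate}
\item[(i)] $F$ is convex in $v$.
\item[(ii)] If $t^2 \leq \beta v$, then $F(v,t) = v t^4$.
\item[(iii)] $\max\{ v t^4, 2t^6/(3\beta) \} \leq F(v,t) \leq v t^4 + 2t^6/(3\beta)$.
\item[(iv)] Let $W \geq 0$ be measurable on $\H^3$, and let $\tilde{W} \geq 0$
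be a nonincreasing function of $\rho$ with
$Vol\{W > s\} \leq Vol\{\tilde{W} > s\}$ for all $s > 0$. Then
\begin{align*}
\int_{\H^3} F(W,w) \leq \int_{\H^3} F(\tilde{W}, w^*).
\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) holds since $\partial_v F$ is nondecreasing in $v$. For (ii), split the
integral at $s = t^2/\beta$; its value is $v t^4 - 2t^6/(3\beta)$. The function
$F - v t^4$ is nonincreasing in $v$, equals $2t^6/(3\beta)$ at $v = 0$, and
vanishes for large $v$. Together with the obvious bound
$F \geq 2t^6/(3\beta)$, this gives (iii). For (iv), write
\begin{align*}
\int_{\H^3} F(W,w) = \frac{2}{3\beta} \int_{\H^3} w^6
+ \int_0^\infty \Big( \int_{\{W > s\}} \min\{ w^4, \beta^2 s^2 \} \Big) ds.
\end{align*}
The first term is unchanged by rearrangement. The set $\{\tilde{W} > s\}$ is a
ball about $p$, possibly of infinite radius, whose volume is at least that of
$\{W > s\}$. The rearrangement of $\min\{w^4, \beta^2 s^2\}$ is
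$\min\{(w^*)^4, \beta^2 s^2\}$. So the inner integral does not decrease when
$(W,w)$ is replaced by $(\tilde{W},w^*)$.
\end{proof}

\section{The Yamabe invariant}
\label{YI}

\subsection{Lower estimate}
Define
\begin{align}
K = \frac{3N}{16\pi}, \qquad
\eta = \frac{1}{9N^2} \sum_{i<j} m_i m_j \big( 1 - e^{-d(p_i,p_j)} \big).
\end{align}
Note that $72\pi/K = 384\pi^2/N$.

\begin{proposition}
\label{key}
If $N \geq 3$, then every $u \in \Lip$ satisfies
\begin{align}
\label{key1}
I(u) + \frac{N-2}{2} \int_{\H^3} w^4 &\leq K E(u)^2, \\
\label{key2}
(1+\eta) I(u) &\leq K E(u)^2.
\end{align}
\end{proposition}
\begin{proof}
By homogeneity we may assume that $Q(w) = 1$. Write $T = T(u)$, so that
$E(u) \geq 1 + T$ by Lemma \ref{kato}. The potential of a single point of
multiplicity $N$ is
\begin{align}
\label{Udef}
U(\rho) = 1 + N\Gamma(\rho) = \frac{N}{2} \coth\rho - \frac{N-2}{2},
\end{align}
and $V$ is a convex combination of the functions $U_i = U(\rho_i)$:
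\begin{align*}
V = \sum_i \frac{m_i}{N} U_i.
\end{align*}
Choose $\lambda = 2K$ and $\beta = K/3$, so that $4/\lambda = 2/(3\beta)$. By
\eqref{reduction} and Lemma \ref{majorant} (i) and (iii),
\begin{align}
\label{split}
I(u) \leq 2KT + \sum_i \frac{m_i}{N} \Phi_i, \qquad
\mbox{where } \Phi_i = \int_{\H^3} F(U_i, w).
\end{align}

We first estimate each $\Phi_i$. We have
\begin{align*}
U(\rho) \sinh\rho = \frac{1}{2} \big( e^{\rho} + (N-1) e^{-\rho} \big) \geq \sqrt{N-1}.
\end{align*}
Since $N \geq 3$, we have $N\sqrt{N-1} \geq 4$, and so by \eqref{pointwise},
\begin{align}
\label{crucial}
(w^*)^2 \leq \frac{1}{4\pi\sinh\rho} \leq \frac{N}{16\pi} U(\rho) = \beta U(\rho).
\end{align}
Therefore Lemma \ref{majorant} (ii) and (iv), followed by \eqref{Udef} and
\eqref{HS}, give
\begin{align}
\label{onepoint}
\Phi_i \leq \int_{\H^3} F(U(\rho), w^*) = \int_{\H^3} U(\rho) (w^*)^4
\leq K - \frac{N-2}{2} \int_{\H^3} w^4.
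\end{align}
Substituting this into \eqref{split} proves \eqref{key1}, since
$1 + 2T \leq (1+T)^2$.

Next, take $i \neq j$ and put $\ell = d(p_i,p_j)$. Let $U_+ = \max\{U_i,U_j\}$
and $U_- = \min\{U_i,U_j\}$, so that
\begin{align*}
\Phi_i + \Phi_j = \int_{\H^3} F(U_+,w) + \int_{\H^3} F(U_-,w).
\end{align*}
At every point, one of $\rho_i$ and $\rho_j$ is at least $\ell/2$. Hence
$U_- \leq a$, where $a = 1 + N/(e^{\ell}-1)$. By Lemma \ref{majorant} (iii) and
\eqref{L6},
\begin{align*}
\int_{\H^3} F(U_-,w) \leq \frac{32}{27\pi^4 K} + a \int_{\H^3} w^4
\leq \frac{2K}{5} + a \int_{\H^3} w^4,
\end{align*}
where we used $K \geq 9/(16\pi)$ and $8192/(2187\pi^2) < 2/5$.

A superlevel set of $U_+$ is a union of two balls of the same radius
$r \leq \infty$. Its volume is at most that of a ball of radius $2^{1/3} r$,
because $Vol(B_r)/r^3$ is increasing. So Lemma \ref{majorant} (iv) applies with
$\tilde{W} = U(2^{-1/3}\rho)$. Since $\tanh$ is concave on $[0,\infty)$,
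\begin{align*}
U(\rho) \leq \tilde{W} \leq \frac{N}{2} \coth(2^{-1/3}\rho)
\leq 2^{1/3} \frac{N}{2} \coth\rho.
\end{align*}
Using \eqref{crucial}, Lemma \ref{majorant} (ii) and \eqref{HS} again, we find that
\begin{align*}
\int_{\H^3} F(U_+,w) \leq \int_{\H^3} \tilde{W} (w^*)^4 \leq 2^{1/3} K.
\end{align*}
As $2^{1/3} + 2/5 < 5/3$, this and \eqref{onepoint} give the two estimates
\begin{align*}
\Phi_i + \Phi_j \leq \frac{5K}{3} + a \int_{\H^3} w^4, \qquad
\Phi_i + \Phi_j \leq 2K - (N-2) \int_{\H^3} w^4.
\end{align*}
Multiply the first by $N-2$ and the second by $a$, and add. Since
$a + N - 2 \leq N/(1 - e^{-\ell})$ and $(N-2)/N \geq 1/3$, we obtain
\begin{align*}
\Phi_i + \Phi_j \leq 2K - \frac{K}{3} \cdot \frac{N-2}{a+N-2}
\leq 2K - \frac{K}{9} \big( 1 - e^{-d(p_i,p_j)} \big).
\end{align*}
By \eqref{onepoint}, the final bound also holds for $i=j$. Thus
\begin{align*}
\sum_i \frac{m_i}{N} \Phi_i
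= \frac{1}{2N^2} \sum_{i,j} m_i m_j (\Phi_i + \Phi_j) \leq K(1-\eta),
\end{align*}
and \eqref{split} gives $I(u) \leq K(1 - \eta + 2T)$. Finally,
\begin{align*}
(1+\eta)(1 - \eta + 2T) = (1+T)^2 - (T-\eta)^2 \leq E(u)^2,
\end{align*}
which proves \eqref{key2}.
\end{proof}

\begin{remark}{\em
The estimate \eqref{crucial} is not available for $N=2$. This is why we rely on
\cite{V} for that case.}
\end{remark}

\subsection{Upper estimate}
Fix $p \in \H^3$, and let $\rho = d(p,\cdot)$. By the mean value property, the
average of $\Gamma(\rho_i)$ over the sphere of radius $\rho$ about $p$ is
\begin{align}
\label{newton}
\Gamma\big( \max\{ \rho, d(p,p_i) \} \big).
\end{align}

\begin{lemma}
\label{upper}
Given $N \geq 1$ and $\epsilon > 0$, there exists $r > 0$ such that
$Y \leq 8\pi\sqrt{6/N} + \epsilon$ whenever $P \subset B(p,r)$.
\end{lemma}
\begin{proof}
Take a nonzero $f \in C_c^\infty(0,\infty)$, and for $\delta > 0$ let $u$ be
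the invariant function $f(\rho/\delta)/\sinh\rho$. If
$r < \delta \min (\mathrm{supp} f)$, then $u \in \Lip$. By \eqref{radial} and
\eqref{newton},
\begin{align*}
E(u) &= \frac{4\pi}{\delta} \Vert f' \Vert_{L^2}^2, \\
I(u) &= 4\pi \int_0^\infty \frac{U(\rho)}{\sinh^2\rho} f(\rho/\delta)^4 \, d\rho
= \frac{2\pi N}{\delta^2} \Big( \int_0^\infty \frac{f^4}{\rho^3} \, d\rho + O(\delta) \Big).
\end{align*}
As $\delta \rightarrow 0$, the quantity $72\pi E(u)^2/I(u)$ tends to
\begin{align*}
\frac{576\pi^2}{N} \, \Vert f' \Vert_{L^2}^4
\Big( \int_0^\infty \frac{f^4}{\rho^3} \, d\rho \Big)^{-1}.
\end{align*}
The first inequality in \eqref{bliss} is sharp, and $C_c^\infty(0,\infty)$ is
dense for the norm $\Vert f' \Vert_{L^2}$. So the infimum of this expression
over $f$ is $384\pi^2/N$. Choose $f$, then $\delta$, then $r$, and apply
\eqref{Yformula}.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{orb}}
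By Lemmas \ref{kato} and \ref{hyp}, $E(u) > 0$ for every nonzero $u \in \Lip$.
The estimate \eqref{orbest} therefore follows from \eqref{Yformula} and
\eqref{key2}. If $k \geq 2$, then $\eta > 0$, so $Y > 8\pi\sqrt{6/N}$. If
$k = 1$, then Lemma \ref{upper} with $p = p_1$ shows that $Y = 8\pi\sqrt{6/N}$.

Suppose that $\tilde{g} = v^2 \hat{g}$ has
$\mathcal{Y}(\tilde{g}) = 8\pi\sqrt{6/N}$. By \eqref{approx}, the functions
$u_j = \chi_j \phi v$ satisfy $K E(u_j)^2 - I(u_j) \rightarrow 0$. From
\eqref{key1},
\begin{align*}
\int_{\H^3} \chi_j^4 \av{\phi^2 v^2}^2 \longrightarrow 0.
\end{align*}
Fatou's lemma then forces $v \equiv 0$, which is a contradiction. This proves
Theorem \ref{orb}, and with it Corollary \ref{negmass}.

Theorem \ref{main} concerns the case $k = N = n$, and \eqref{mainest} has just
been proved. If $Y \rightarrow 8\pi\sqrt{6/n}$ along a sequence, then
\eqref{orbest} shows that every distance $d(p_i,p_j)$ tends to zero. The
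converse follows from Lemma \ref{upper}.
\qed

\subsection{Proof of Theorem \ref{density}}
For the upper bound, fix any $p \in \H^3$, and take $u = e^{-\rho}$. Then
$f = u \sinh\rho = (1 - e^{-2\rho})/2$ has $4\pi \Vert f' \Vert_{L^2}^2 = \pi$.
Multiply $u$ by a cutoff function of $\rho/j$, and then cut it off near the
points of $P$, which have zero capacity in $\H^3$. By \eqref{radial}, this gives
invariant functions $u_j \in \Lip$ with $E(u_j) \rightarrow \pi$ and
$I(u_j) \rightarrow \int_{\H^3} V e^{-4\rho}$.

In the variable $y = 1 - e^{-2\rho}$, the radial part of the measure
$e^{-4\rho} dV_h$ is $(\pi/2) y^2 dy$, and $\Gamma = (1-y)/y$. With
$y_i = 1 - e^{-2d(p,p_i)}$, formula \eqref{newton} yields
\begin{align*}
\int_{\H^3} \Gamma(\rho_i) e^{-4\rho}
= \frac{\pi}{2} \Big( \frac{y_i^2(1-y_i)}{3} + \int_{y_i}^1 y(1-y) \, dy \Big)
= \frac{\pi}{12} (1 - y_i^2).
\end{align*}
Since $\int_{\H^3} e^{-4\rho} = \pi/6$ and $1 - y_i^2 \geq e^{-2d(p,p_i)}$, we
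conclude from \eqref{Yformula} that
\begin{align*}
Y^2 \leq 864\pi^2 \Big( 2 + \sum_i m_i e^{-2d(p,p_i)} \Big)^{-1}.
\end{align*}
The point $p$ was arbitrary, so the upper bound follows.

For the lower bound, let $u \in \Lip$ with $Q(w) = 1$. From
$\Delta\rho = 2\coth\rho$ we compute that
$\mathrm{div}(e^{-2\rho} \nabla\rho) = 4(\Gamma(\rho) - e^{-2\rho})$. Therefore
\begin{align*}
V = 1 + \sum_i m_i e^{-2\rho_i} + \frac{1}{4} \mathrm{div} Z, \qquad
\mbox{where } Z = \sum_i m_i e^{-2\rho_i} \nabla\rho_i.
\end{align*}
Since $|Z| \leq \nu$, an integration by parts gives
\begin{align*}
\int_{\H^3} V w^4 \leq (1+\nu) \int_{\H^3} w^4 + \nu \int_{\H^3} w^3 |\nabla w|.
\end{align*}
Let $z$ be the height function in the upper half-space model. Then
$\Delta z = -z$ and $|\nabla z| = z$. It follows that
$Q(w) = \int_{\H^3} z^2 |\nabla(w/z)|^2$ and
$|\nabla w| \leq z|\nabla(w/z)| + w$. Hence
\begin{align*}
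\int_{\H^3} w^3 |\nabla w| \leq \Big( \int_{\H^3} w^6 \Big)^{1/2} + \int_{\H^3} w^4.
\end{align*}
Now apply \eqref{reduction} with $\lambda = \nu$, bounding the maximum by the
sum. Using \eqref{HS}, \eqref{L6} and $\nu \geq 1$, we obtain
\begin{align*}
I(u) \leq \nu T(u)
+ \nu \Big( \frac{9}{8\pi} + \frac{4}{3\sqrt{3}\,\pi^2} + \frac{64}{27\pi^4} \Big)
\leq \frac{\nu}{2} \big( 1 + 2T(u) \big) \leq \frac{\nu}{2} E(u)^2.
\end{align*}
By \eqref{Yformula}, $Y^2 \geq 144\pi/\nu$.
\qed

\section{Symmetric metrics}
\label{symsec}

Functions which vanish somewhere on every fiber satisfy a Sobolev inequality
that does not depend on the monopole points at all.

\begin{lemma}
\label{vanish}
If $u \in \Lip$ has a zero on every fiber, then
$I(u) \leq \frac{\sqrt{3}}{6\pi} E(u)^2$.
\end{lemma}
\begin{proof}
The inequality of Sz.-Nagy \cite{Nagy} states that
\begin{align*}
\int_{\RR} f^4 \leq \frac{1}{\sqrt{3}} \Vert f \Vert_{L^2}^3 \Vert f' \Vert_{L^2}
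\qquad \mbox{for } f \in W^{1,2}(\RR).
\end{align*}
Cutting a fiber open at a zero of $u$ and extending by zero, we obtain
$\av{u^4} \leq (2\pi/\sqrt{3}) \, w^3 \av{u_\theta^2}^{1/2}$. By the
Cauchy-Schwarz inequality and \eqref{L6},
\begin{align*}
I(u) \leq \frac{2\pi}{\sqrt{3}} \, T(u)^{1/2} \Big( \int_{\H^3} w^6 \Big)^{1/2}
\leq \frac{8}{9\pi} T(u)^{1/2} Q(w)^{3/2}.
\end{align*}
The lemma follows from $T^{1/2} Q^{3/2} \leq \frac{3\sqrt{3}}{16} (Q+T)^2$ and
Lemma \ref{kato}.
\end{proof}

\subsection{Proof of Theorem \ref{sym}}
Since $Y > 0$ by Theorem \ref{density}, we may scale $\tilde{g} = v^2 \hat{g}$
to have scalar curvature $6$. Then
$\mathcal{Y}(\tilde{g})^2 = 36 \, Vol(\tilde{g})$, and $Lv = 6v^3$, where
$L = -6\Delta_{\hat{g}} + R_{\hat{g}}$. The operator $L$ commutes with the
circle action, so the smooth function $\psi = v_\theta$ satisfies
$L\psi = 18 v^2 \psi$.

Assume that $\psi \not\equiv 0$. It has mean zero on every fiber. So its
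positive and negative parts $\psi_\pm$ are both nonzero, and each has a zero on
every fiber. Let $\Omega_\pm = \{ \psi_\pm > 0 \}$. Apply Lemma \ref{vanish} to
$\chi_j \phi \psi_\pm$, and pass to the limit using \eqref{approx}. Then test the
equation for $\psi$ against $\psi_\pm$. This gives
\begin{align*}
\big( 144\sqrt{3}\,\pi^2 \big)^{1/2} \Vert \psi_\pm \Vert_{L^4}^2
&\leq \int_M ( 6|d\psi_\pm|^2 + R_{\hat{g}} \psi_\pm^2 ) \, dV_{\hat{g}} \\
&= 18 \int_M v^2 \psi_\pm^2 \, dV_{\hat{g}}
\leq 18 \, Vol_{\tilde{g}}(\Omega_\pm)^{1/2} \Vert \psi_\pm \Vert_{L^4}^2.
\end{align*}
Thus the disjoint sets $\Omega_\pm$ each have $\tilde{g}$-volume at least
$4\sqrt{3}\,\pi^2/9$. It follows that
$\mathcal{Y}(\tilde{g})^2 \geq 32\sqrt{3}\,\pi^2$, contrary to the assumption.
\qed

\section{Orbifold convergence}
\label{convergence}

We will use the following conditional result.

\begin{theorem}[Viaclovsky {\cite[Theorem 7.5]{V}}]
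\label{Vconv}
Let $g_i$ be unit volume Yamabe minimizers in LeBrun classes on $n \# \CP^2$,
with $n$ fixed, whose Yamabe invariants are bounded below by a positive
constant. Then a subsequence converges in the Cheeger-Gromov sense to either
\begin{enumerate}
\item a constant scalar curvature metric on a LeBrun orbifold with at least one
monopole point, or
\item the round football $S^4/\ZZ_m$, for some $2 \leq m \leq n$.
\end{enumerate}
\end{theorem}

As shown in the proof given there, the orbifold in Case (1) is one of those in
the bubble-tree of \cite[Theorem 7.1]{V}. Its monopole points are limits of a
subcollection of the original $n$ points, so its total multiplicity $N$ is at
most $n$.

\subsection{Proof of Theorem \ref{conv}}
By Theorem \ref{main}, the hypothesis of Theorem \ref{Vconv} always holds. This
proves the first statement.

Now assume that the diameter of the set of monopole points tends to zero, and
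let $g_\infty$ be the limit of a subsequence. The scalar curvature of $g_i$ is
the Yamabe invariant of its class, which tends to $8\pi\sqrt{6/n}$ by
Theorem \ref{main}. The convergence is smooth away from finitely many points.
So $g_\infty$ has scalar curvature $8\pi\sqrt{6/n}$ and volume at most $1$, and
therefore
\begin{align}
\label{limitenergy}
\mathcal{Y}(g_\infty) \leq 8\pi\sqrt{6/n}.
\end{align}

Suppose that Case (1) occurs. If $3 \leq N \leq n$, then Theorem \ref{orb} gives
\begin{align*}
\mathcal{Y}(g_\infty) > 8\pi\sqrt{6/N} \geq 8\pi\sqrt{6/n}.
\end{align*}
If $N = 2$, then $\mathcal{Y}(g_\infty) \geq 8\pi\sqrt{3}$ by
\cite[Theorems 1.1 and 1.3]{V}. If $N=1$, the class is that of the Fubini-Study
metric, and $\mathcal{Y}(g_\infty) \geq 12\pi\sqrt{2}$. Since $n \geq 3$, each of
these contradicts \eqref{limitenergy}.

We are therefore in Case (2), where $\mathcal{Y}(g_\infty) = 8\pi\sqrt{6/m}$,
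and \eqref{limitenergy} forces $m = n$. Every subsequence has a further
subsequence with this limit, so the whole sequence converges.
\qed

\section{Questions}
The following problems are not settled by our methods.
\begin{itemize}
\item
Is every Yamabe minimizer in a LeBrun class with $n \geq 1$ invariant under the
circle action? Theorem \ref{sym} shows this only when $Y^2 < 32\sqrt{3}\,\pi^2$.
\vspace{3mm}
\item
Can the compactified negative mass metric on $\mathcal{O}(-n)$, $n \geq 3$, be
conformal to a non-minimizing metric of constant scalar curvature? This is what
remains of a question from \cite[Section 8]{V} and \cite{JuV} after
Corollary \ref{negmass}.
\vspace{3mm}
\item
What is the sharp lower bound for the Yamabe invariant of Joyce's toric
self-dual metrics \cite{Joyce} on $n \# \CP^2$?
\end{itemize}

\end{document}
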